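# No fixed number of PPT channels breaks entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$ we construct a unital quantum channel with positive partial transpose (PPT) whose $k$-th power is not entanglement breaking. This was previously known for $k\le 2$. The case $k=3$ disproves the PPT-cubed conjecture. The general case shows that the entanglement-breaking index of PPT channels has no dimension-independent bound. The proof is elementary and uses no computation.

## 1. Introduction

A linear map $\Phi$ between matrix algebras is *PPT* if both $\Phi$ and $X\mapsto\Phi(X)^{\mathsf T}$ are completely positive (CP). It is *entanglement breaking* (EB) if its Choi matrix $C_\Phi=\sum_{i,j}|i\rangle\langle j|\otimes\Phi(|i\rangle\langle j|)$ is separable. Equivalently, it is a finite sum

$$\Phi(X)=\sum_i\langle z_i,Xz_i\rangle\,|f_i\rangle\langle f_i|. \tag{1}$$

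Every EB map is PPT. Both classes are closed under sums, tensor products, and composition with CP maps on either side. A *channel* is a trace-preserving CP map. The *EB index* of $\Phi:M_d\to M_d$ is the least $n$ such that $\Phi^n$ is EB.

### Previous results

Christandl's PPT-squared conjecture [2] asserted that every PPT channel has index at most 2. It holds for $d\le3$ [3, 4]. OpenAI [5] disproved it in September 2026 with a channel on $M_{21}$ of index at least 3. To my knowledge, 3 is the largest lower bound previously proved for any PPT channel. Das, Bäuml and Horodecki [6] showed that a composition of two PPT channels nevertheless has zero secret-key capacity.

In the other direction, Park [10], extending [7, 8, 9], proved that every PPT map on $M_d$ has finite index. He also proved the dimension-independent bounds 3 and 5 for large classes of PPT maps. He presented these results as evidence for the *PPT-cubed conjecture*, which asserts that the index is always at most 3. A preprint of Turturean and Bao announces the dimension-dependent bound $2(d-1)$. I know it only through its citation in [11], and it is not used here.

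These results leave open whether some fixed number of PPT channels breaks entanglement in all dimensions. We show that no number does.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $k\ge1$ there are $d\le\exp\exp\exp(Ck)$ and a unital PPT channel $\Phi$ on $M_d$ such that $\Phi^k$ is not entanglement breaking.*

Section 6 shows that, in larger dimension, the Choi state of $\Phi^k$ can also have arbitrarily large Schmidt number and almost maximal distance from the separable states.

### Method

Johnston and Størmer [1] showed that a cone of maps invariant under CP composition is, through its Choi matrices, an operator system. The compositions of $k$ PPT maps generate such a cone. The question is whether its operator system is the maximal one.

In an operator system, every self-adjoint element becomes positive after adding a large multiple of the order unit. Similarly, we first solve the *linear* conditions on a Choi matrix, namely invariance under partial transposition and certain support constraints, and obtain positivity afterwards. The usual order unit, the identity matrix, violates the support constraints. Our main construction (Proposition 3) replaces it by a weighted sum over an infinite tree. Each summand satisfies the linear conditions, and its negative part is dominated by summands deeper in the tree.

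This lets us append one more PPT map to any map that has a suitable entanglement certificate, and obtain a certificate of the same kind. We then iterate.

The certificate is a quantitative form of the range criterion and of unextendibility [12, 13], which also underlie [5]. Forcing positivity by rapidly growing weights is a familiar device in moment problems. The proof of Theorem 1 does not depend on any theorem of [1] or [5].

## 2. Certificates

Write $B(H)$ and $\mathcal T(H)$ for the bounded and trace-class operators on a complex Hilbert space $H$. For finite-dimensional $K$ and a linear map $\Gamma:B(K)\to\mathcal T(H)$, put
$$\|\Gamma\|:=\|C_\Gamma\|_1 .$$
This norm is multiplicative under tensor products, and $\|\Gamma(X)\|_1\le\|\Gamma\|\,\|X\|$. Let $[q]=\{1,\dots,q\}$.

**Definition.** Let $S$ be a finite set, $q\ge2$ an integer, $\gamma>0$ and $b\ge1$. A *certificate with parameters $(S,q,\gamma,b)$* for a CP map $\Gamma:B(K)\to\mathcal T(H)$ consists of a unit vector $e\in H$ and operators
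$$R_{s,t}\in B(K),\qquad T_{s,t}\in B(H)\qquad(s\in S,\ t\in[q]),$$
with $0\le R_{s,t}\le I$ and $\|T_{s,t}\|\le b$, such that:

- **(C1)** For every $\rho\ge0$ on $K$ there is $s$ with $\operatorname{Tr}(\rho R_{s,t})\ge\gamma\operatorname{Tr}\rho$ for all $t$.
- **(C2)** $\sum_tT_{s,t}=I$ for every $s$.
- **(C3)** $\Gamma(R_{s,t})\,T_{s,t}=0$ for all $s,t$.
- **(C4)** $\langle e,\Gamma(I)e\rangle\ge1$.

**Example.** The identity map on $M_2$ has a certificate with $|S|=q=2$, $\gamma=1/8$ and $b=1$. Let $T_{s,t}$ be the spectral projections of the Pauli matrices $\sigma_x$ and $\sigma_z$. Put $R_{s,t}=I-T_{s,t}$, and let $e$ be any unit vector. In any state, one of these two Pauli matrices has expectation of modulus at most $1/\sqrt2$. Since $(1-1/\sqrt2)/2>1/8$, condition (C1) holds. The other conditions are immediate.

**Lemma 2.** *If $\Gamma$ has a certificate and $\Theta:B(K)\to\mathcal T(H)$ has the form (1), then*
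$$\|\Gamma-\Theta\|\ge\frac{\gamma}{\gamma+|S|q^2b^2}.$$

*Proof.* Given $z\in K$ and $f\in H$, choose $s$ by applying (C1) to $|z\rangle\langle z|$. By (C2) and Cauchy–Schwarz, $|\langle f,e\rangle|^2\le q\sum_t|\langle f,T_{s,t}e\rangle|^2$. Hence
$$\gamma\|z\|^2|\langle f,e\rangle|^2\le q\sum_{s,t}\langle z,R_{s,t}z\rangle\,|\langle f,T_{s,t}e\rangle|^2 .$$
Summing over the terms of $\Theta$ gives
$$\gamma\langle e,\Theta(I)e\rangle\le q\sum_{s,t}\langle T_{s,t}e,\Theta(R_{s,t})T_{s,t}e\rangle .$$
Let $\delta=\|\Gamma-\Theta\|$. The left side is at least $\gamma(1-\delta)$ by (C4). The right side is at most $|S|q^2b^2\delta$ by (C3). ∎

## 3. A symmetric positive kernel on a tree

Let $\mathcal H=H^{\otimes6}$. Let $\mathcal A$ be a finite alphabet, partitioned into *blocks* of common size $1/p\ge2$. For $\alpha\in\mathcal A$ and $j\in[6]$, let $\tau_\alpha^j\in B(\mathcal H)$ act only on the $j$-th tensor factor. Assume that for every block $E$, all $i\ne j$ and all $X\in B(\mathcal H)$,

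$$p\sum_{\alpha\in E}\tau^j_\alpha=I,\qquad p\sum_{\alpha\in E}\tau^i_\alpha X(\tau^j_\alpha)^*=X. \tag{2}$$

Put $\mu=\max\|\tau_\alpha^j\|\ge1$, and define the right ideals
$$J_\alpha=\Big\{\sum_{j=1}^6\tau_\alpha^jX_j:\ X_j\in B(\mathcal H)\Big\}.$$
For $X\in J_\alpha$, let $\|X\|_\alpha$ be the infimum of $\sum_j\|X_j\|$ over all such representations of $X$. This is a norm, and $\|XY\|_\alpha\le\|X\|_\alpha\|Y\|$.

Let $\mathcal A^*$ be the set of finite words, including the empty word $\varnothing$. Write $|w|$ for the length of $w$.

**Proposition 3.** *There is a function $F:\mathcal A^*\times\mathcal A^*\to B(\mathcal H)$ such that:*

- **(F1)** *$[F(w,w')]_{w,w'}$ is positive semidefinite on every finite set of words.*
- **(F2)** *$F(w,w')=F(w',w)$.*
- **(F3)** *$\sum_{\alpha\in E}F(w\alpha,w')=F(w,w')$ for every block $E$.*
- **(F4)** *$F(w\alpha,w')\in J_\alpha$.*
- **(F5)** *$F(\varnothing,\varnothing)=I$ and $\|F(w,w')\|\le G^{|w|+|w'|}$, where $1\le G\le(\mu|\mathcal A|)^{C_0}$ and $C_0$ is an absolute constant.*

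The proof occupies the rest of this section.

Call a function $N:\mathcal A^*\to B(\mathcal H)$ a *flow* if
$$\sum_{\alpha\in E}N(w\alpha)=N(w)\qquad\text{and}\qquad N(w\alpha)\in J_\alpha$$
for all words $w$, blocks $E$ and letters $\alpha$. Flows are closed under linear combinations and under right multiplication by a fixed operator. For $r\ge1$ put
$$\|N\|_r=\sum_{|w|=r-1}\ \sum_{\alpha\in\mathcal A}\|N(w\alpha)\|_\alpha .$$

### Step 1: the summands

For $i\ne j$ define $Y^{ij}(\varnothing)=I$ and
$$Y^{ij}(w\alpha)=\frac p2\Big(\tau_\alpha^iY^{ij}(w)(\tau_\alpha^j)^*+\tau_\alpha^jY^{ij}(w)(\tau_\alpha^i)^*\Big).$$
By (2), this is a flow. Its values are self-adjoint and act only on factors $i$ and $j$. By induction,
$$\|Y^{ij}(w)\|\le\mu^{2|w|},\qquad\|Y^{ij}(w\alpha)\|_\alpha\le\mu^{2(|w|+1)}.$$

For each pair $\{i,j\}$, split the other four factors into two pairs, and let $Y$ and $Z$ be the flows belonging to those two pairs. Set
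$$M^{ij}=\tfrac12(Y+Z),\qquad D^{ij}=\tfrac12(Y-Z).$$
These flows act trivially on factors $i$ and $j$, with $M^{ij}(\varnothing)=I$ and $D^{ij}(\varnothing)=0$. Moreover,

$$M^{ij}(u)M^{ij}(u')^*-D^{ij}(u)D^{ij}(u')^*=\tfrac12\big(Y(u)Z(u')+Z(u)Y(u')\big). \tag{3}$$

The right side is symmetric in $u,u'$, because $Y$ and $Z$ act on disjoint factors.

An *atom* is a tuple $g=(v,\alpha,\beta,i,j)$, where $v$ is a word, $\alpha\ne\beta$ lie in the same block, and $i\neq j$. Its *stem* is $v$ and its *depth* is $|g|=|v|+1$. Put $P_g=\tau_\alpha^i\tau_\beta^j$. The two factors commute, so $P_g\in J_\alpha\cap J_\beta$. Define
$$M_g(v\alpha u)=P_gM^{ij}(u),\qquad M_g(v\beta u)=-P_gM^{ij}(u)\qquad(u\in\mathcal A^*),$$
and let $M_g$ vanish on all other words. Define $D_g$ in the same way from $D^{ij}$.

Both $M_g$ and $D_g$ are flows. The sum condition holds at $v$ because the values at $v\alpha$ and $v\beta$ cancel. At every other word it is inherited or trivial. The ideal condition holds because $P_g$ lies in $J_\alpha\cap J_\beta$ and commutes with $M^{ij}(u)$ and $D^{ij}(u)$.

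We add one *root atom* $o$, with stem $\varnothing$, depth $0$, $M_o=M^{12}$ and $D_o=D^{12}$.

Put $c=\mu^2|\mathcal A|$ and $\nu=30|\mathcal A|^2$. The definitions give the following facts.

- **(a)** $M_g(w)=0$ if $|w|<|g|$, and $D_g(w)=0$ if $|w|\le|g|$. Both vanish unless $w$ begins with the stem of $g$.
- **(b)** $\|M_g(w)\|,\ \|D_g(w)\|\le\mu^{2|w|}$.
- **(c)** $\|M_g\|_r,\ \|D_g\|_r\le c^{\,r-|g|+1}$ for $r>|g|$.
- **(d)** At most $\nu$ atoms have a given stem and depth.

For (c), note that at most $2|\mathcal A|^{r-|g|}$ words contribute, and each contributes at most $\mu^{2(r-|g|+1)}$.

### Step 2: decomposing a family with sum zero

Fix a block $E$ and consider families of operators indexed by $E$. Let $[\alpha,X]$ denote the family with entry $X$ at $\alpha$ and zero elsewhere. An *elementary family with coefficient $U\in B(\mathcal H)$* is one of the form
$$[\alpha,\tau^i_\alpha\tau^j_\beta U]-[\beta,\tau^i_\alpha\tau^j_\beta U],\qquad\alpha\neq\beta,\ i\ne j .$$
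The next lemma is a Koszul-type homotopy argument with norm bounds.

**Lemma 4.** *Suppose $X_\alpha\in J_\alpha$ and $\sum_{\alpha\in E}X_\alpha=0$. Then $(X_\alpha)_{\alpha\in E}$ is a finite sum of elementary families whose coefficients have total norm at most $4\mu\sum_\alpha\|X_\alpha\|_\alpha$.*

*Proof.* Call the total norm of the coefficients the *cost* of a decomposition. Put $\Delta_j(X)=p\sum_{\beta\in E}[\beta,\tau_\beta^jX]$. For $i\ne j$, the first identity in (2) gives

$$[\alpha,\tau^i_\alpha U]-\Delta_j(\tau^i_\alpha U)=p\sum_{\beta\in E}\Big([\alpha,\tau^i_\alpha\tau^j_\beta U]-[\beta,\tau^i_\alpha\tau^j_\beta U]\Big). \tag{4}$$

The term $\beta=\alpha$ is zero, so this is a decomposition of cost at most $\|U\|$. It follows that
$$\Delta_2(X)-\Delta_1(X)=p\sum_{\alpha\in E}\Big([\alpha,\tau_\alpha^2X]-\Delta_1(\tau_\alpha^2X)\Big)$$
has a decomposition of cost at most $\|X\|$.

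Consequently, for every $i$, the family $[\alpha,\tau^i_\alpha U]-\Delta_1(\tau^i_\alpha U)$ has a decomposition of cost at most $2\mu\|U\|$. For $i\ne1$ this is (4). For $i=1$, use (4) with $j=2$ and add $(\Delta_2-\Delta_1)(\tau^1_\alpha U)$.

Now write $X_\alpha=\sum_i\tau_\alpha^iU_{\alpha,i}$ with $\sum_i\|U_{\alpha,i}\|\le2\|X_\alpha\|_\alpha$, and sum over $\alpha$ and $i$. The $\Delta_1$ terms add up to $\Delta_1(\sum_\alpha X_\alpha)=0$. ∎

### Step 3: expanding $D_g$ in deeper atoms

Put $L=c+4\mu c^2$.

**Lemma 5.** *For each atom $g$ there are operators $U_{hg}$, indexed by the atoms $h$ with $|h|>|g|$, such that*
$$D_g(w)=\sum_hM_h(w)U_{hg}\quad\text{for all }w,\qquad\sum_{|h|=r}\|U_{hg}\|\le L^{r-|g|}\quad\text{for all }r>|g|.$$
*Moreover, $U_{hg}=0$ unless the stem of $h$ begins with the stem of $g$.*

*Proof.* We choose the coefficients one depth at a time. Suppose that $r>|g|$ and that the flow
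$$N=D_g-\sum_{|g|<|h|<r}M_hU_{hg}$$
vanishes on all words of length less than $r$. For $r=|g|+1$ this holds by (a).

For every word $v$ of length $r-1$ and every block $E$, we have $\sum_{\alpha\in E}N(v\alpha)=N(v)=0$. Apply Lemma 4 to each such family. An elementary family placed at $v$ is exactly the restriction of some $M_hU$ to words of length $r$, where $h$ has stem $v$ and depth $r$. Collecting terms gives operators $U_{hg}$, for $|h|=r$, of total norm at most $4\mu\|N\|_r$. After subtracting $\sum_{|h|=r}M_hU_{hg}$, the remainder vanishes on all words of length at most $r$.

This proves the expansion, which is a finite sum for each $w$. Lemma 4 assigns zero coefficients to a zero family. So, by induction, the remainder stays supported on words beginning with the stem of $g$, and the assertion about stems follows.

Put $n_{|g|}=1$, and $n_r=\sum_{|h|=r}\|U_{hg}\|$ for $r>|g|$. By (c),
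$$n_r\le4\mu c\sum_{l=|g|}^{r-1}n_l\,c^{\,r-l}.$$
Since $4\mu c\sum_{i\ge1}(c/L)^i=1$, induction gives $n_r\le L^{r-|g|}$. ∎

### Step 4: the kernel

Put $\lambda=(\nu+1)^2L^2$ and define

$$F(w,w')=\sum_g\lambda^{|g|}\Big(M_g(w)M_g(w')^*-D_g(w)D_g(w')^*\Big). \tag{5}$$

By (a) and (d), at most $1+\nu\ell$ atoms contribute, where $\ell=\min(|w|,|w'|)$, and all of them have depth at most $\ell$. In particular $F(\varnothing,\varnothing)=I$. Together with (b), this gives (F5) with $G=2(\nu+1)\lambda\mu^2$.

Properties (F3) and (F4) hold because $M_g$ and $D_g$ are flows.

For (F2), consider the bracket in (5). For the root atom it equals (3). For any other atom it vanishes unless each of $w,w'$ begins with $v\alpha$ or $v\beta$. In that case it is (3), multiplied by $P_g$ on the left, by $P_g^*$ on the right, and by the product of the two signs. In all cases it is symmetric in $w,w'$.

It remains to prove (F1). Take finitely many vectors $\xi_w\in\mathcal H$ and set
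$$x_g=\lambda^{|g|/2}\sum_wM_g(w)^*\xi_w,\qquad y_g=\lambda^{|g|/2}\sum_wD_g(w)^*\xi_w .$$
Only finitely many of these vectors are nonzero, and
$$\sum_{w,w'}\langle\xi_w,F(w,w')\xi_{w'}\rangle=\sum_g\|x_g\|^2-\sum_g\|y_g\|^2 .$$

Put $a_{gh}=\lambda^{(|g|-|h|)/2}\|U_{hg}\|$ for $|h|>|g|$, and $a_{gh}=0$ otherwise. Lemma 5 gives $\|y_g\|\le\sum_ha_{gh}\|x_h\|$ and
$$\sum_ha_{gh}\le\sum_{i\ge1}(\nu+1)^{-i}=\frac1\nu\le1 .$$
Now fix $h$. If $a_{gh}\neq0$, the stem of $g$ is a prefix of the stem of $h$. By (d), there are at most $\nu$ such atoms $g$ at each depth. Thus
$$\sum_ga_{gh}\le\nu\sum_{i\ge1}(\nu+1)^{-i}=1 .$$
By Cauchy–Schwarz,
$$\sum_g\|y_g\|^2\le\sum_{g,h}a_{gh}\|x_h\|^2\le\sum_h\|x_h\|^2 .$$
This proves (F1) and completes the proof of Proposition 3. ∎

## 4. Appending one PPT map

Let $\Gamma:B(K)\to\mathcal T(H)$ have a certificate with parameters $(S,q,\gamma,b)$.

A *strategy* is a function $\sigma$ from strings over $[q]$ of length at most 5 to $S$. Let $S'$ be the set of strategies. Take the alphabet $\mathcal A=S'\times[q]^6$, with one block for each strategy, so that $p=q^{-6}$. For $\alpha=(\sigma,t_1,\dots,t_6)$, put $s_j=\sigma(t_1,\dots,t_{j-1})$ and define
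$$R'_\alpha=\bigotimes_{j=1}^6R_{s_j,t_j},\qquad\tau_\alpha^j=q\,T_{s_j,t_j}\ \text{ acting on factor }j\text{ of }H^{\otimes6}.$$

To check (2), fix $\sigma$ and choose $t_1,\dots,t_6$ independently and uniformly. The operator $\tau^j_\alpha$ depends only on $t_1,\dots,t_j$. By (C2), its average over $t_j$ is $I$. Both identities in (2) follow by averaging first over the coordinate with the largest index involved.

Let $F$ and $G$ be given by Proposition 3. Put $H'=\ell^2(\mathcal A^*)$ and $\varepsilon=(2G|\mathcal A|)^{-1}$, and define $\Lambda:\mathcal T(H^{\otimes6})\to\mathcal T(H')$ by

$$\Lambda(X)=\sum_{w,w'}\varepsilon^{|w|+|w'|}\operatorname{Tr}\big(XF(w,w')\big)\,|w\rangle\langle w'|. \tag{6}$$

Let $\Lambda^{[m]}$ be the same sum restricted to $|w|,|w'|\le m$.

We have $\sum_{|w|\le m}(\varepsilon G)^{|w|}=2-2^{-m}$. Hence (6) converges absolutely in trace norm. Estimating term by term, we get for any linear map $\Xi$ from a matrix algebra to $\mathcal T(H^{\otimes 6})$ that

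$$\|\Lambda\circ\Xi\|,\ \|\Lambda^{[m]}\circ\Xi\|\le4\|\Xi\|,\qquad\|(\Lambda-\Lambda^{[m]})\circ\Xi\|\le4\cdot2^{-m}\|\Xi\|. \tag{7}$$

**Lemma 6.**

1. *The map $\Lambda^{[m]}$ is CP. Its restriction to the operators on any finite-dimensional subspace of $H^{\otimes 6}$ is a PPT map between matrix algebras.*
2. *The map $\Gamma'=\Lambda\circ\Gamma^{\otimes6}$ is CP and has a certificate with parameters $(S',\,q^6,\,\gamma^6,\,1+2/\varepsilon)$.*

*Proof.* (1) By (F1) and (F2), on words of length at most $m$ we can factor $F(w,w')=W_{w'}^*W_w$ with bounded operators $W_w$. Put $W=\sum_w\varepsilon^{|w|}|w\rangle\otimes W_w$. Then $\Lambda^{[m]}(X)$ is a partial trace of $WXW^*$, so $\Lambda^{[m]}$ is CP. By (F2), $\Lambda^{[m]}(X)^{\mathsf T}=\Lambda^{[m]}(X)$ for every $X$. This gives the PPT property.

(2) By (7), $\Gamma'$ is a limit of CP maps. Define $V_\alpha|w\rangle=\varepsilon^{-1}|w\alpha\rangle$ on $H'$. For $\alpha$ in a block $E$, put
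$$T'_\alpha=V_\alpha+p\Big(I-\sum_{\beta\in E}V_\beta\Big).$$
Then $\|T'_\alpha\|\le1+2/\varepsilon$. We check that $R'_\alpha$, $T'_\alpha$ and $e'=|\varnothing\rangle$ form a certificate.

*(C1).* Let $\rho\ge0$ on $K^{\otimes6}$. Choose $s_1$ by applying (C1) for $\Gamma$ to the first marginal of $\rho$. For every $t_1$, the operator $\operatorname{Tr}_1[(R_{s_1,t_1}\otimes I)\rho]$ is positive and has trace at least $\gamma\operatorname{Tr}\rho$. Apply (C1) to its first marginal to choose $\sigma(t_1)$, and continue in this way. We obtain a strategy $\sigma$ such that $\operatorname{Tr}(\rho R'_\alpha)\ge\gamma^6\operatorname{Tr}\rho$ for every $\alpha$ in its block.

*(C2).* This holds by the definition of $T'_\alpha$.

*(C3).* For every $X$,
$$\langle w|\Lambda(X)V_\alpha|w'\rangle=\varepsilon^{|w|+|w'|}\operatorname{Tr}\big(XF(w,w'\alpha)\big).$$
By (F2) and (F3), $\Lambda(X)\sum_{\beta\in E}V_\beta=\Lambda(X)$. Hence $\Lambda(X)T'_\alpha=\Lambda(X)V_\alpha$.

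Now take $X=\Gamma^{\otimes6}(R'_\alpha)$. By (C3) for $\Gamma$, we have $X\tau_\alpha^j=0$ for every $j$, so $XJ_\alpha=0$. By (F2) and (F4), $F(w,w'\alpha)\in J_\alpha$. Therefore $\Gamma'(R'_\alpha)T'_\alpha=0$.

*(C4).* By (F5), $\langle e',\Gamma'(I)e'\rangle=(\operatorname{Tr}\Gamma(I))^6\ge1$. ∎

## 5. Proof of Theorem 1

### A composition of $k$ PPT maps that is not EB

Start from $\Gamma_0=\mathrm{id}_{M_2}$ with the certificate in Section 2. Applying Lemma 6 repeatedly gives maps
$$\Gamma_j=\Lambda_j\circ\Gamma_{j-1}^{\otimes6}$$
with alphabets $\mathcal A_j$ and certificate parameters $(S_j,q_j,\gamma_j,b_j)$. Define truncations by
$$\Gamma_{0,m}=\Gamma_0,\qquad\Gamma_{j,m}=\Lambda_j^{[m]}\circ\Gamma_{j-1,m}^{\otimes6}.$$
Then

$$\Gamma_{k,m}=\Lambda_k^{[m]}\circ\big(\Lambda_{k-1}^{[m]}\big)^{\otimes6}\circ\cdots\circ\big(\Lambda_1^{[m]}\big)^{\otimes6^{k-1}}. \tag{8}$$

Restrict each factor to the finite-dimensional output algebra of the preceding one. By Lemma 6(1), formula (8) is then a composition of $k$ PPT maps between matrix algebras.

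Put $r_0=2$ and $r_j=4r_{j-1}^6$, so that $2r_j\le4^{6^j}$. By (7), both $\|\Gamma_j\|$ and $\|\Gamma_{j,m}\|$ are at most $r_j$. Let $\delta_j=\|\Gamma_j-\Gamma_{j,m}\|$. Using (7) and telescoping the six tensor factors gives
$$\delta_j\le4\cdot2^{-m}r_{j-1}^6+24\,r_{j-1}^5\delta_{j-1}.$$
Equivalently, $\delta_j/r_j\le2^{-m}+6\,\delta_{j-1}/r_{j-1}$. Since $\delta_0=0$, we get $\delta_k\le6^k4^{6^k}2^{-m}$. By Lemma 2, $\Gamma_{k,m}$ is not EB as soon as

$$6^k\,4^{6^k}\,2^{-m}<\frac{\gamma_k}{\gamma_k+|S_k|q_k^2b_k^2}. \tag{9}$$

The right side is positive and does not depend on $m$, so such an $m$ exists.

### The dimensions

We have $q_j=2^{6^j}$, $\gamma_j=8^{-6^j}$ and $\log|S_j|\le q_j\log|S_{j-1}|$. Thus $\log|\mathcal A_j|\le\exp\exp(O(k))$ for $j\le k$. By (F5) and Lemma 6,
$$\log b_j\le C_1\big(\log|\mathcal A_j|+\log b_{j-1}\big)$$
with $C_1$ absolute. Hence $\log b_k\le\exp\exp(O(k))$ as well.

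It follows that (9) holds for some $m\le\exp\exp(O(k))$. Every Hilbert space occurring in (8) then has dimension at most
$$|\mathcal A_k|^{(m+1)6^k}\le\exp\exp\exp(O(k)).$$

### Passing to a single unital channel

We adapt the block construction of [3, 5], adding a delay line to make the channel unital.

Write (8) as $\Psi_k\circ\cdots\circ\Psi_1$, where each $\Psi_i:B(K_{i-1})\to B(K_i)$ is PPT. Let $\mathcal K=K_0\oplus\dots\oplus K_k$ and $n=\dim\mathcal K$. Adjoin $k$ further summands $\mathbb C^n$, with projections $\Pi_1,\dots,\Pi_k$. The total dimension is $d=(k+1)n$.

For $X\in M_d$, let $X_i$ be its compression to $K_i$, and put
$$\Theta(X)=\eta\sum_{i=1}^k\Psi_i(X_{i-1}).$$
Let $\Theta^\dagger$ be the Hilbert–Schmidt adjoint. Choose $\eta>0$ so small that $A=I_{\mathcal K}-\Theta^\dagger(I)$ and $A'=I_{\mathcal K}-\Theta(I)$ are positive. These two operators have the same trace $\theta n$, where $0\le\theta\le1$. Define
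$$\Phi(X)=\Theta(X)+\frac1n\Big[\operatorname{Tr}(AX)\Pi_1+(1-\theta)\sum_{i=1}^k\operatorname{Tr}(\Pi_iX)\Pi_i+\theta\sum_{i=1}^{k-1}\operatorname{Tr}(\Pi_iX)\Pi_{i+1}+\operatorname{Tr}(\Pi_kX)A'\Big].$$
This is a PPT map plus an EB map, so it is PPT. Direct substitution gives $\operatorname{Tr}\Phi(X)=\operatorname{Tr}X$ and $\Phi(I)=I$.

Let $X$ be supported on $K_0$. By induction on $j\le k$, the difference $\Phi^j(X)-\Theta^j(X)$ is a linear combination of $\Pi_1,\dots,\Pi_j$. The compression of $\Phi^k(X)$ to $K_k$ is therefore
$$\eta^k\,(\Psi_k\circ\dots\circ\Psi_1)(X).$$
Restricting the input and compressing the output both preserve the EB property. Hence $\Phi^k$ is not EB. ∎

## 6. Consequences

**Corollary 7.** *Let $k,r\ge1$ and $\delta>0$. There is a unital PPT channel $\Phi$ such that the normalized Choi state of $\Phi^k$ has Schmidt number at least $r$ and trace distance at least $1-\delta$ from every separable state. Here trace distance means $\frac12\|\cdot\|_1$.*

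*Proof.* Take $\Phi_0$ from Theorem 1, and let $\rho$ be the Choi state of $\Phi_0^k$. It is PPT and entangled. The $k$-th power of the unital PPT channel $\Phi_0^{\otimes n}$ has Choi state $\rho^{\otimes n}$.

Beigi and Shor [14] show that, for an entangled PPT state $\rho$, the trace distance from $\rho^{\otimes n}$ to the separable states tends to 1. Yang et al. [15] show that the regularized entanglement of formation $\lim_nE_F(\rho^{\otimes n})/n$ is positive for every entangled $\rho$. Since $E_F$ is at most the logarithm of the Schmidt number, any sufficiently large $n$ works. ∎

**Entanglement swapping.** Place $k$ copies of the Choi state of $\Phi$ along a chain, and project each intermediate node onto the maximally entangled vector. Conditioned on success, the two ends share the Choi state of $\Phi^k$. So PPT entanglement can survive any prescribed number of entanglement swaps, although no secret key survives even one [6].

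**Indecomposable maps.** For every $k$ there are a positive map $P$ and a PPT channel $\Phi$ such that $P\circ\Phi^k$ is not a sum of a CP map and a completely copositive map. Indeed, Theorem 1 and the duality between EB maps and positive maps give $P$ and $\Phi$ with $P\circ\Phi^{k+1}$ not CP. But any such sum composed with a PPT map is CP.

**Operator systems.** The closed convex cone generated by compositions of $k$ PPT maps on $M_d$ is a mapping cone. By [1], it corresponds to a unique super-homogeneous operator system $O_k(M_d)$, and the EB cone corresponds to $OMAX(M_d)$. Theorem 1 shows that for every $k$ there is $d$ with $O_k(M_d)\ne OMAX(M_d)$.

**Infinite dimensions.** Let $\Phi_k$, acting on $M_{d_k}$, be the channel of Theorem 1. On the trace class of $\bigoplus_k\mathbb C^{d_k}$, define $\Phi(X)=\bigoplus_k\Phi_k(X_{kk})$. This is a PPT channel. No power of it is EB, since $\Phi^k$ restricts to $\Phi_k^k$ on the $k$-th block. Thus Park's finiteness theorem [10] fails in infinite dimensions.

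**Growth of the index.** Padding by a direct sum with a classical channel shows that the largest EB index of a PPT channel on $M_d$ is at least a constant multiple of $\log\log\log d$ for all large $d$. The true growth rate, between this and the announced linear upper bound, remains open.

## References

1. N. Johnston and E. Størmer, *Mapping cones are operator systems*, Bull. London Math. Soc. 44 (2012).
2. M. Christandl, *PPT square conjecture*, Problem G, BIRS workshop "Operator structures in quantum information theory" (2012).
3. M. Christandl, A. Müller-Hermes and M. M. Wolf, *When do composed maps become entanglement breaking?*, Ann. Henri Poincaré 20 (2019), 2295.
4. L. Chen, Y. Yang and W.-S. Tang, *Positive-partial-transpose square conjecture for n = 3*, Phys. Rev. A 99 (2019), 012337.
5. OpenAI, *Entanglement with zero distillable secret key in local dimension ten*, preprint, 27 September 2026, github.com/openai/math.
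6. S. Das, S. Bäuml and K. Horodecki, *The composition of any two PPT channels is key breaking*, arXiv:2612.02372.
7. M. Kennedy, N. Manor and V. Paulsen, *Composition of PPT maps*, Quantum Inf. Comput. 18 (2018).
8. M. Rahaman, S. Jaques and V. Paulsen, *Eventually entanglement breaking maps*, J. Math. Phys. 59 (2018), 062201.
9. E. Hanson, C. Rouzé and D. Stilck França, *Eventually entanglement breaking Markovian dynamics: structure and characteristic times*, Ann. Henri Poincaré 21 (2020).
10. S.-J. Park, *Every PPT channel has finite entanglement breaking index*, arXiv:2608.13551.
11. S. Lee, *Every two-ququart PPT state has Schmidt number at most three*, arXiv:2612.11228. Reference 20 there is D. Turturean and N. Bao, *Entanglement breaking after 2(d−1) PPT maps*, preprint (2026).
12. P. Horodecki, *Separability criterion and inseparable mixed states with positive partial transposition*, Phys. Lett. A 232 (1997), 333.
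13. C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, *Unextendible product bases and bound entanglement*, Phys. Rev. Lett. 82 (1999), 5385.
14. S. Beigi and P. W. Shor, *Approximating the set of separable states using the positive partial transpose test*, J. Math. Phys. 51 (2010), 042202.
15. D. Yang, M. Horodecki, R. Horodecki and B. Synak-Radtke, *Irreversibility for all bound entangled states*, Phys. Rev. Lett. 95 (2005), 190501.
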